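# Sharp Robustness and Error Bounds for Parameterized Interpolation of Passive Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benner, Goyal and Van Dooren reduce a strictly passive system by interpolating a copy of it, shifted by $\xi$, at spectral zeros. They prove that the result has a realization with passivity radius at least $\xi/2$. We improve this bound for the same interpolant and add an a priori error bound. Every strictly passive system satisfies a disk condition with two parameters $0<\alpha<\beta$. For one input and any choice of $k$ spectral zeros, the radius is at least $\frac12\big(\xi+\frac{(\alpha-\xi)^2}{\beta-\xi}\big)$ once $k$ exceeds an explicit threshold, and the error is $O(q^k)$ with $q=\frac{\beta-\alpha}{\beta+\alpha-2\xi}$. Neither this limiting radius nor this rate can be improved, even by the best choice of zeros. With several inputs, both bounds hold if one interpolates in all directions, and both fail for tangential interpolation.

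**Novelty statement.**

- We strengthen the robustness guarantee of shifted spectral zero interpolation and give an error bound independent of the original order.
- We determine the worst-case limiting radius and convergence rate for single-input systems.
- We show that no rule for selecting spectral zeros can guarantee accuracy for multi-input systems, and we give a remedy.

## 1. Introduction

We deal with real linear time-invariant systems
$$\dot x=Ax+Bu,\qquad y=Cx+Du,$$
with $n$ states, $m$ inputs and $m$ outputs, whose transfer function $Z(s)=C(sI-A)^{-1}B+D$ is strictly passive. The aim is an accurate model of low order $\hat n$ that stays passive when its coefficients are perturbed.

Antoulas [1] and Sorensen [13] showed that interpolation at spectral zeros preserves passivity. Fanizza et al. [7] identified the resulting models as central (maximum entropy) solutions of a Nevanlinna–Pick problem. Benner, Goyal and Van Dooren [3] applied the construction to
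$$Z_\xi(s):=Z(s-\tfrac\xi2)-\tfrac\xi2I,\qquad 0<\xi<\Xi,$$
where $\Xi/2$ is the optimal passivity radius of $Z$ (see [11], and [4] for descriptor systems). Their main theorem [3, Section 4] gives, for every selection of spectral zeros of $Z_\xi$, a two-sided interpolant $\hat Z$ that has a realization with radius at least $\xi/2$. Selection rules are proposed in [3, 9]. Error bounds exist for other passivity-preserving methods [5, 8], but we know of no a priori bound for this one, and of no improvement of the value $\xi/2$.

We work with classes $\mathcal P_m(\alpha,\beta)$ that contain every strictly passive system, with $\alpha$ as close to $\Xi$ as desired. Our contributions are the following.

1. For every $m$, every order and every selection, the radius exceeds $\xi/2$ by an explicit amount. For $m=1$ it reaches $\frac12\big(\xi+\frac{(\alpha-\xi)^2}{\beta-\xi}\big)$ at high order, and the error decays geometrically, uniformly in $n$ (Theorem 4.1).
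2. For $m=1$, this radius and the rate of decay are optimal, however the zeros are chosen (Theorem 5.2).
3. For $m\ge2$, the tangential method admits neither bound: discarding any single spectral zero can cause an error of fixed size (Theorem 5.3). Interpolating in all directions at the selected zeros restores both bounds.
4. The range of shifts extends to $\xi\le0$, and to $\xi=\Xi$ if $D+D^{\mathsf T}\succ\Xi I$. It cannot be extended past $\Xi$ in general (Theorem 3.1 and Proposition 5.4).

Several of our tools are classical. Central interpolants are described by orthogonal projections in the theory of orthogonal rational functions [2, 6], and a related projection is used for Lur'e equations in [10]. Geometric convergence for analytic weights is familiar from orthogonal polynomials [12], and our contour estimate is in the manner of Walsh [14]. The new points are the uniform bounds, the optimal constants, and the construction that defeats all selections at once.

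We write $\|\cdot\|$ for the spectral norm, $\succ$ and $\succeq$ for the definiteness order, and $F^\sim(s):=F(-s)^{\mathsf T}$. Closed half planes include $\infty$. The Hardy space $\mathcal H_2$ of the right half plane consists of row functions, with inner product $\langle f,g\rangle=\frac1{2\pi}\int f(\imath\omega)g(\imath\omega)^{\mathsf H}d\omega$ and orthogonal projector $P_+$. For a matrix function $G$ we put $\|G\|_{\mathcal H}:=\max_{\|v\|=1}\|vG\|_{\mathcal H_2}$.

Section 2 introduces the classes, and Section 3 describes the interpolant as a projection. Section 4 contains the main theorem, Section 5 the lower bounds, and Section 6 some concluding remarks.

## 2. Passivity margins and disk conditions

**Definition 2.1.** A proper real rational $m\times m$ function $Z$ is *passive* if it is analytic with $Z+Z^{\mathsf H}\succeq0$ in the open right half plane. Its *margin* is
$$\Xi(Z):=\sup\{\xi\in\mathbb R: Z_\xi\text{ is passive}\},$$
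and it is *strictly passive* if $\Xi(Z)>0$.

By the Kalman–Yakubovich–Popov lemma [15], a model $\mathcal M=\{A,B,C,D\}$ has a passive transfer function if there is a certificate $X\succ0$ with
$$\mathcal W(X,\mathcal M):=\begin{bmatrix}-A^{\mathsf T}X-XA&C^{\mathsf T}-XB\\ C-B^{\mathsf T}X&D+D^{\mathsf T}\end{bmatrix}\succeq0,$$
and the converse holds for minimal models. Hence $Z_\xi$ is passive exactly when $Z$ has a minimal realization with
$$\mathcal S+\mathcal S^{\mathsf T}\succeq\xi I,\qquad \mathcal S:=\begin{bmatrix}-A&-B\\C&D\end{bmatrix}.$$
For $\xi>0$ this is a normalized port-Hamiltonian realization, and it stays passive under all perturbations of $\mathcal S$ of norm at most $\xi/2$. So a lower bound for the margin is, after division by two, a lower bound for the passivity radius of a suitable realization [11].

**Definition 2.2.** For $0<\alpha<\beta$, the class $\mathcal P_m(\alpha,\beta)$ consists of the real rational $m\times m$ functions, of any degree, such that
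$$\big\|Z(s)-\tfrac{\alpha+\beta}4I\big\|\le\tfrac{\beta-\alpha}4\quad\text{whenever}\quad\big|s+\tfrac{\alpha+\beta}4\big|\ge\tfrac{\beta-\alpha}4 .$$

Members of this class have margin at least $\alpha$. The next lemma shows that membership does not restrict the system.

**Lemma 2.3.** *Let $Z$ have a realization with $\mathcal S+\mathcal S^{\mathsf T}\succeq\Xi I$, and let $0<\alpha<\Xi$. Then $Z\in\mathcal P_m(\alpha,\beta)$ for $\beta=4\|\mathcal S\|^2/(\Xi-\alpha)$.*

*Proof.* We have $\beta>\alpha$ because $\|\mathcal S\|\ge\Xi/2$. With $c_0=\frac{\alpha+\beta}4$ and $r=\frac{\beta-\alpha}4$,
$$\|\mathcal S-c_0I\|^2\le\|\mathcal S\|^2-c_0\Xi+c_0^2\le r^2 .$$
Apply this to the vector with blocks $x=(sI-A)^{-1}Bu$ and $u$:
$$|s+c_0|^2\|x\|^2+\|(Z(s)-c_0I)u\|^2\le r^2(\|x\|^2+\|u\|^2).$$
The claim follows. ∎

Now fix $Z\in\mathcal P_m(\alpha,\beta)$ and $\xi<\alpha$, and put
$$a=\tfrac{\alpha-\xi}2,\quad b=\tfrac{\beta-\xi}2,\quad c=\tfrac{a+b}2,\quad r=\tfrac{b-a}2,\quad\kappa=\frac ba,\quad q=\frac{\kappa-1}{\kappa+1}=\frac{\beta-\alpha}{\beta+\alpha-2\xi}.$$
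Let $\mathbb D=\{|s-c|<r\}$ and $\Omega=\{|s+c|\ge r\}\cup\{\infty\}$. Let $\Gamma$ be the positively oriented circle $|s+c|=r$, and let $\mathcal A=\Omega\cap(-\Omega)$. For $F:=Z_\xi$, the disk condition reads
$$\|F(s)-cI\|\le r\qquad(s\in\Omega).\tag{2.1}$$

From here on, $\{A,B,C,D\}$ denotes a minimal model of the *shifted* function $F$, and
$$\Phi:=F+F^\sim,\qquad\Delta:=D+D^{\mathsf T}.$$
The *spectral zeros* of $F$ are the $2n$ roots of $\det(sI-A)\det(sI+A^{\mathsf T})\det\Phi(s)$.

**Lemma 2.4.** *Assume (2.1).*

*(i) On $\mathcal A$ we have $\|\Phi\|\le2b$ and $\Phi+\Phi^{\mathsf H}\succeq4aI$. The spectral zeros in the right half plane lie in $\mathbb D$.*

*(ii) There is a real rational $L$, analytic and invertible on $\Omega$, with $L(\infty)=I$, $L\Phi L^\sim=\Delta$ and $\|L\|\le\kappa$ on $\Omega$.*

*Proof.* On $\Omega$ we have $\|F\|\le b$ and $F+F^{\mathsf H}\succeq2aI$. This gives the bounds in (i), and hence $\|\Phi^{-1}\|\le1/(2a)$ on $\mathcal A$. So none of the three determinants vanishes on $\mathcal A$.

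Since $\Phi\succ0$ on the extended imaginary axis, spectral factorization [16] gives an $L$ with $L(\infty)=I$ and $L\Phi L^\sim=\Delta$ that is analytic and invertible in the closed right half plane. There, by the maximum principle, $\|L\|\le\sqrt\kappa$ and $\|L^{-1}\Delta^{1/2}\|\le\sqrt{2b}$. On the rest of $\Omega$, use
$$L=\Delta^{1/2}(L^{-1}\Delta^{1/2})^\sim\Phi^{-1},\qquad L^{-1}=\Phi L^\sim\Delta^{-1}.$$
These formulas give analyticity and $\|L\|\le 2b/(2a)$. ∎

## 3. Passive interpolation as a projection

We rederive the interpolant of [3] in a form that allows arbitrary nodes, as in [7]. By *data* of order $\hat n$ we mean a real observable pair $R\in\mathbb R^{\hat n\times\hat n}$, $W\in\mathbb R^{m\times\hat n}$ in which the eigenvalues of $R$, called *nodes*, lie in the open right half plane. Define $V$, $Y$ and $\hat X$ by
$$AV+BW=VR,\qquad Y=CV+DW,\qquad R^{\mathsf T}\hat X+\hat XR=W^{\mathsf T}Y+Y^{\mathsf T}W.\tag{3.1}$$
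If $\hat X$ is invertible, put
$$\hat C=CV,\qquad\hat B=\hat X^{-1}(Y^{\mathsf T}+W^{\mathsf T}D),\qquad\hat A=R-\hat BW.\tag{3.2}$$
Let $\hat F$ be the transfer function of $\hat{\mathcal M}=\{\hat A,\hat B,\hat C,D\}$. Define $\hat Z$ by $\hat Z_\xi=\hat F$, and write $\hat\Xi=\Xi(\hat Z)$ and $\hat\Phi=\hat F+\hat F^\sim$.

A *selection* of $\hat n$ spectral zeros is a real deflating subspace as in [3, 13]. It is given by a basis with blocks $U,V,W$ and a matrix $R$ with spectrum in the open right half plane, such that
$$AV+BW=VR,\qquad A^{\mathsf T}U+C^{\mathsf T}W=-UR,\qquad B^{\mathsf T}U+CV+\Delta W=0.\tag{3.3}$$

**Theorem 3.1.** *Let $F$ be passive with $\Delta\succ0$.*

*(i) For all data, $\hat X\succ0$ and $\hat F$ is passive. Hence $\hat\Xi\ge\xi$.*

*(ii) The function $(F-\hat F)W(R-sI)^{-1}$ is analytic in the open right half plane. In particular, $Rx=\sigma x$ implies $F(\sigma)Wx=\hat F(\sigma)Wx$. If moreover $-\sigma$ is not an eigenvalue of $A$ or $\hat A$, and $\Phi(\sigma)Wx=0$, then $(Wx)^{\mathsf T}F(-\sigma)=(Wx)^{\mathsf T}\hat F(-\sigma)$.*

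*(iii) Every selection provides data $(R,W)$. For these, $\hat X=-U^{\mathsf T}V$ and $\hat Z$ is the interpolant of [3].*

*Proof.* (i) Let $X\succ0$ certify $F$, let $\mathcal W$ be the corresponding matrix, and let $Q=\left[\begin{smallmatrix}V\\W\end{smallmatrix}\right]$. By (3.1),
$$R^{\mathsf T}(\hat X-V^{\mathsf T}XV)+(\hat X-V^{\mathsf T}XV)R=Q^{\mathsf T}\mathcal WQ,$$
so that
$$\hat X=V^{\mathsf T}XV+\int_0^\infty e^{-R^{\mathsf T}t}Q^{\mathsf T}\mathcal WQe^{-Rt}dt\succeq0 .$$
If $\hat Xx=0$, then $Vx=0$ and $\mathcal WQx=0$, whence $\Delta Wx=0$. Thus $Wx=Yx=0$, and (3.1) gives $\hat XRx=0$. So $\ker\hat X$ is an $R$-invariant subspace of $\ker W$, and is therefore trivial.

From (3.1) and (3.2) we obtain
$$\hat A+\hat BW=R,\qquad\hat A^{\mathsf T}\hat X+\hat XR=\hat C^{\mathsf T}W,\qquad\hat C-\hat B^{\mathsf T}\hat X=-\Delta W.\tag{3.4}$$
Consequently $\mathcal W(\hat X,\hat{\mathcal M})=[-W\ \ I]^{\mathsf T}\Delta[-W\ \ I]\succeq0$.

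(ii) Since $BW=V(R-sI)+(sI-A)V$,
$$F(s)W(R-sI)^{-1}=C(sI-A)^{-1}V+Y(R-sI)^{-1}.\tag{3.5}$$
The same identity holds for $\hat{\mathcal M}$, with $V=I$ and the same $Y$. Subtracting the two proves the first claim. Equations (3.4) say that the blocks $(-\hat X,I,W)$ satisfy (3.3) for $\hat{\mathcal M}$. Eliminating the first two blocks gives $\hat\Phi(\sigma)Wx=0$, and the condition at $-\sigma$ follows.

(iii) Suppose $Rx=\sigma x$ and $Wx=0$. Then $Vx=0$, since $\sigma$ is not an eigenvalue of $A$. Next $Ux=0$ by controllability, so $x=0$. Hence $(R,W)$ is observable. Substituting (3.3) shows that $-U^{\mathsf T}V$ solves the Lyapunov equation in (3.1). It then gives $\hat B=(U^{\mathsf T}V)^{-1}U^{\mathsf T}B$ and $\hat A=(U^{\mathsf T}V)^{-1}U^{\mathsf T}AV$, which is the model of [3]. ∎

The hypothesis holds for all $\xi<\Xi(Z)$. It also holds for $\xi=\Xi(Z)$ when $\Delta\succ0$.

To go further we write $\hat F$ as a fraction. Put $\Psi(s)=(sI+R^{\mathsf T})^{-1}W^{\mathsf T}$, let $\mathcal K\subset\mathcal H_2$ be the span of its rows, and define
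$$H=\hat C\hat X^{-1},\qquad\hat\ell=H\Psi,\qquad\hat L=I-\hat\ell,\qquad\hat N=D+H(sI+R^{\mathsf T})^{-1}Y^{\mathsf T}.$$

**Lemma 3.2.** *Assume (2.1), take $L$ as in Lemma 2.4, and put $\ell=I-L$ and $[f,g]=\langle f\Phi,g\rangle$.*

*(i) $\hat L$ is invertible in the closed right half plane, $\hat F=\hat L^{-1}\hat N$, and*
$$\hat N\hat L^\sim+\hat L\hat N^\sim=\Delta,\qquad\text{that is,}\qquad\hat L\hat\Phi\hat L^\sim=\Delta.\tag{3.6}$$

*(ii) The rows of $\hat\ell$ are the $[\cdot,\cdot]$-orthogonal projections onto $\mathcal K$ of the rows of $\ell$. They satisfy $[v\hat\ell,g]=\langle v(F-D),g\rangle$ for all row vectors $v$ and all $g\in\mathcal K$.*

*(iii) $\hat N-D=P_+(\hat\ell F^\sim)$.*

*Proof.* (i) By (3.4), $\hat X\hat A\hat X^{-1}=-R^{\mathsf T}+W^{\mathsf T}H$. This yields $\hat L\hat F=\hat N$ and $\det\hat L=\det(sI-\hat A)/\det(sI+R^{\mathsf T})$. To get (3.6), expand the left side and insert
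$$W^{\mathsf T}Y+Y^{\mathsf T}W=(sI+R^{\mathsf T})\hat X+\hat X(R-sI).$$
The determinant formula gives invertibility in the open right half plane, and (3.6) gives it on the axis.

(ii) We have $\Psi^\sim=W(R-sI)^{-1}$. Integrate (3.5) along the imaginary axis, once after subtracting $D\Psi^\sim$ and once after multiplying by $\Psi$ on the left. This gives
$$\frac1{2\pi}\int(F-D)\Psi^{\mathsf H}d\omega=\hat C,\qquad\frac1{2\pi}\int\Psi F\Psi^{\mathsf H}d\omega=\int_0^\infty e^{-R^{\mathsf T}t}W^{\mathsf T}Ye^{-Rt}dt .$$
Adding the transpose of the second formula, we find
$$\hat X=\frac1{2\pi}\int\Psi\Phi\Psi^{\mathsf H}d\omega.\tag{3.7}$$
The stated equation for $\hat\ell$ follows. The function $\ell$ satisfies the same equation, because
$$\ell\Phi-(F-D)=F^\sim+D-\Delta(L^{-1})^\sim$$
is strictly proper and analytic in the closed left half plane.

(iii) Apply $\sim$ to (3.5), multiply by $H$ on the left, and project. ∎

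In particular, $\hat L$ and $\hat N$ depend on the data only through $\mathcal K$.

**Definition 3.3.** Data are *full*, with $k$ nodes, if $R=R_0\otimes I_m$ and $W=W_0\otimes I_m$ for scalar data $(R_0,W_0)$ of order $k$.

For $m=1$ all data are full. For $m\ge2$, full data at $k$ spectral zeros give a model of order $mk$. It matches the whole matrix $F$ at the nodes and, by Theorem 3.1(ii), retains the two-sided tangential conditions of [3].

## 4. Robustness and accuracy of parameterized interpolants

The certificate $\hat X$ used in [3] proves a margin of $\xi$ and no more, because $\mathcal W(\hat X,\hat{\mathcal M})$ is singular. We obtain a larger margin by continuing $\hat F$ analytically across the imaginary axis.

**Theorem 4.1.** *Let $Z\in\mathcal P_m(\alpha,\beta)$ and $\xi<\alpha$. Consider data whose nodes lie in $\mathbb D$; this includes every selection of spectral zeros of $Z_\xi$.*

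*(i) For all $m$ and $\hat n$,*
$$\hat\Xi\ge\xi+\frac{\alpha-\xi}{70\,\kappa^4\hat n^2}.\tag{4.1}$$

*(ii) Suppose that the data are full with $k$ nodes, which is automatic for $m=1$. Put $\varepsilon_k=\kappa^5q^k\min\{1,2\kappa/\sqrt k\}$. Then*
$$\sup_{\operatorname{Re}s\ge-\xi/2}\|Z(s)-\hat Z(s)\|\le\frac{\alpha-\xi}4\,(\varepsilon_k+\varepsilon_k^2),\tag{4.2}$$
$$\hat\Xi\ge\xi+\frac{(\alpha-\xi)^2}{\beta-\xi}-(\alpha-\xi)\frac{\log(2\kappa^6)}{2k},\tag{4.3}$$
$$\hat\Xi\ge\xi+\frac{(\alpha-\xi)^2}{\beta-\xi}\qquad\text{if }k\ge16\kappa^{14}.\tag{4.4}$$

*Whenever $\hat\Xi>0$, the function $\hat Z$ has a normalized port-Hamiltonian realization with passivity radius at least $\hat\Xi/2$.*

*Proof.* The last sentence was explained in Section 2. Replacing $F(s)$ by $F(as)/a$ and $R$ by $R/a$, we may assume $a=1$ and $b=\kappa$. Then
$$2\|f\|_{\mathcal H_2}^2\le[f,f]\le2\kappa\|f\|_{\mathcal H_2}^2,\qquad 2I\preceq\Delta\preceq2\kappa I.$$
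If $\hat F$ is analytic with $\hat F+\hat F^{\mathsf H}\succeq2\delta I$ on $\operatorname{Re}s\ge-\delta$, then $\hat\Xi\ge\xi+(\alpha-\xi)\delta$ in the original units.

Every node $\sigma$ has $\operatorname{Re}\sigma>1$. Therefore
$$\Big|\frac{s-\sigma}{s+\bar\sigma}\Big|\le\gamma_\delta:=\frac{1+\delta}{1-\delta}\qquad(\operatorname{Re}s\ge-\delta,\ 0\le\delta<1).\tag{4.5}$$

**Part (i).** Schwarz's lemma gives $\|F(s)-D\|\le2r^2/|s+c|$ on $\Omega$, so $\|F-D\|_{\mathcal H}\le\kappa^{3/2}/2$. By Lemma 3.2,
$$\|\hat\ell\|_{\mathcal H}\le\kappa^{3/2}/4,\qquad\|\hat N-D\|_{\mathcal H}\le\kappa^{5/2}/4 .$$
The entries of these two functions lie in the span of the orthonormal functions
$$\phi_j(s)=\frac{\sqrt{2\operatorname{Re}\sigma_j}}{s+\bar\sigma_j}\prod_{i<j}\frac{s-\sigma_i}{s+\bar\sigma_i},\qquad j=1,\dots,\hat n,$$
formed with the nodes $\sigma_j$. Let $x=1/(4\hat n)$. On $\operatorname{Re}s\ge-x$, (4.5) gives $|\phi_j|\le\sqrt2\,\gamma_x^{\hat n}\le\frac53\sqrt2$. By the Cauchy–Schwarz inequality,
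$$\|\hat L(s)\|\le M:=2\kappa^{3/2}\sqrt{\hat n},\qquad\|\hat N(s)\|\le\kappa M\qquad(\operatorname{Re}s\ge-x).\tag{4.6}$$
By Cauchy's estimate, the derivatives of $\hat L$ and $\hat N$ are bounded by $8\hat nM$ and $8\hat n\kappa M$ on $\operatorname{Re}s\ge-x/2$.

Put $\delta=1/(70\kappa^4\hat n^2)$. For $-\delta\le\operatorname{Re}s\le0$, comparison with (3.6) on the axis yields
$$\hat N\hat L^{\mathsf H}+\hat L\hat N^{\mathsf H}-2\delta\hat L\hat L^{\mathsf H}\succeq(2-34\,\delta\hat n\kappa M^2)I=(2-136\,\delta\kappa^4\hat n^2)I\succ0 .$$
So $\hat L$ is invertible and $\hat F+\hat F^{\mathsf H}\succeq2\delta I$ in this strip. The minimum principle extends the inequality to $\operatorname{Re}s\ge-\delta$, which proves (4.1).

**Part (ii).** Let $\theta(s)=\prod_{j=1}^k\frac{s-\sigma_j}{s+\sigma_j}$. The space $\mathcal K$ consists of all strictly proper rows with denominator $\prod_j(s+\sigma_j)$. By Theorem 3.1(ii), $(F-\hat F)/\theta$ is analytic in the right half plane.

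*Step 1: a contour integral.* We claim that
$$J:=\frac1{2\pi}\int_\Gamma\frac{|dz|}{|\theta(z)|}=\frac1{2\pi}\int_{\partial\mathbb D}|\theta(z)|\,|dz|\le r\kappa^{-5}\varepsilon_k.\tag{4.7}$$
The equality holds because $\theta(-z)=1/\theta(z)$. The map $\zeta=\frac{z-\sqrt\kappa}{z+\sqrt\kappa}$ sends $\mathbb D$ onto $|\zeta|<\rho:=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}$. With $\zeta=\rho e^{\imath t}$ we have $|dz|\le r\sqrt\kappa\,dt$, and $|\theta|$ becomes a product of $k$ factors $B_\varsigma(t)=|\zeta-\varsigma|/|1-\varsigma\bar\zeta|$ with $|\varsigma|<\rho$.

Both $B_\varsigma(t)$ and $\int B_\varsigma^k\,dt$ are subharmonic in $\varsigma$. By the maximum principle and rotation, it suffices to bound them for $\varsigma=\rho$. Since $q=2\rho/(1+\rho^2)$,
$$B_\rho(t)^2=q^2\frac{1-\cos^2(t/2)}{1-q^2\cos^2(t/2)}\le q^2\exp\Big(-(1-q^2)\frac{(t-\pi)^2}{\pi^2}\Big),\qquad0\le t\le2\pi .$$
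Thus $J\le rq^k$. By Hölder's inequality we also have
$$J\le r\sqrt\kappa\,q^k\sqrt{\frac\pi{2k(1-q^2)}}=r\,\frac{\kappa+1}2\sqrt{\frac\pi{2k}}\,q^k\le\frac{2\kappa r}{\sqrt k}\,q^k .$$
This proves (4.7).

*Step 2: the projection error.* For rational $G$ without poles on $\Gamma$, let $\mathcal CG$ be the sum of the principal parts of $G/\theta$ inside $\Gamma$. For $s$ outside $\Gamma$,
$$(\mathcal CG)(s)=\frac1{2\pi\imath}\oint_\Gamma\frac{G(z)}{\theta(z)}\frac{dz}{s-z}.$$
The function $1/(s-z)$ has $\mathcal H_2$ norm at most $1/\sqrt2$ for $z\in\Gamma$. Hence $\|\mathcal CL\|_{\mathcal H}\le\kappa J/\sqrt2$.

Since $\mathcal C\ell=-\mathcal CL$, the rows of $\ell+\theta\,\mathcal CL$ lie in $\mathcal K$. So do the rows of $d:=\ell+\theta\,\mathcal CL-\hat\ell$, and
$$\hat L=L-\theta\,\mathcal CL+d.$$
By Lemma 3.2(ii), the rows of $d$ are the $[\cdot,\cdot]$-orthogonal projections onto $\mathcal K$ of the rows of $\theta\,\mathcal CL$. Therefore
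$$\|d\|_{\mathcal H},\ \|\ell-\hat\ell\|_{\mathcal H}\le\kappa^{3/2}J/\sqrt2.\tag{4.8}$$
The function $d/\theta$ is strictly proper and analytic in the closed left half plane. The usual pointwise bound for Hardy functions then gives, on $\Gamma$,
$$\|d/\theta\|\le\|d\|_{\mathcal H}/\sqrt2\le\kappa^{3/2}J/2.$$

*Step 3: the residual.* Put $E=\hat LF-\hat N=\hat L(F-\hat F)$. The function $E/\theta$ vanishes at infinity, and its only poles are poles of $F$. Since $\mathcal C\hat N=0$, it follows that
$$E/\theta=\mathcal C(\hat LF)=\mathcal C(LF)-(\mathcal CL)F+\mathcal C(dF).$$
For the middle term we used that $(\mathcal CL)F$ is strictly proper with all its poles inside $\Gamma$. As $\mathcal Cd=0$, this can be written as
$$\frac{E(s)}{\theta(s)}=\frac1{2\pi\imath}\oint_\Gamma\frac{L(z)+d(z)}{\theta(z)}\,\frac{F(z)-F(s)}{s-z}\,dz .$$
For $\operatorname{Re}s\ge-1/\kappa$, the difference quotient has norm at most $(\kappa-1)/(1-1/\kappa)=\kappa$. Hence
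$$\|E(s)/\theta(s)\|\le\kappa\big(\kappa J+\tfrac r2\kappa^{3/2}J\big)\le\kappa^{7/2}J\le r\kappa^{-3/2}\varepsilon_k\qquad(\operatorname{Re}s\ge-1/\kappa).\tag{4.9}$$

*Step 4: the error.* Let $\eta$ and $\nu_0$ be the maxima of $\|F-\hat F\|$ and $\|E\|$ on the imaginary axis. On that axis, (3.6) gives
$$\|\hat L^{-1}\Delta^{1/2}\|^2=\|\hat\Phi\|\le2\kappa+2\eta.$$
Since $F-\hat F=\hat L^{-1}E$, we get $\eta^2\le(\kappa+\eta)\nu_0^2$, and so
$$\eta\le\sqrt\kappa\,\nu_0+\nu_0^2.\tag{4.10}$$
By (4.9), $\nu_0\le\varepsilon_k/(2\sqrt\kappa)$. Thus $\eta\le\frac12(\varepsilon_k+\varepsilon_k^2)$. The maximum principle and a return to the original units give (4.2).

*Step 5: the margin.* Suppose that
$$0<\delta\le1/\kappa,\qquad2\kappa\,\varepsilon_k\gamma_\delta^k\le1.\tag{4.11}$$
By (4.5) and (4.9), on $\operatorname{Re}s\ge-\delta$,
$$\|E\|\le\nu:=\tfrac14(\kappa-1)\kappa^{-5/2}\le\tfrac14\kappa^{-3/2}.$$
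Then (4.10) gives $\eta<1/2$, so $\hat\Phi\succeq I$ on the axis. By (3.6), $\|\hat L\|\le\sqrt{2\kappa}$ in the closed right half plane.

Substituting $\hat N=\hat LF-E$ in (3.6) gives
$$\hat L\,(\Phi\hat L^\sim-E^\sim)=\Delta+E\hat L^\sim.\tag{4.12}$$
In the strip $-\delta\le\operatorname{Re}s\le0$, the functions $\hat L^\sim$ and $E^\sim$ involve only values from the right half plane. There $\|E\hat L^\sim\|<1$, so the right side of (4.12) has an inverse of norm at most one. Hence $\hat L$ is invertible in the strip, and
$$\|\hat L^{-1}\|\le2\kappa\sqrt{2\kappa}+\nu\le4\kappa^{3/2}.$$
It follows that $\|F-\hat F\|\le4\kappa^{3/2}\nu=1-1/\kappa\le1-\delta$, first in the strip and then on all of $\operatorname{Re}s\ge-\delta$. Since $F+F^{\mathsf H}\succeq2I$ there, we conclude that $\hat F+\hat F^{\mathsf H}\succeq2\delta I$.

It remains to check (4.11). We have
$$q\gamma_\delta=e^{-2(\operatorname{artanh}(1/\kappa)-\operatorname{artanh}\delta)}\le e^{-2(1/\kappa-\delta)}.$$
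So (4.11) holds for $\delta=\frac1\kappa-\frac{\log(2\kappa^6)}{2k}$ if this number is positive; otherwise (4.3) follows from Theorem 3.1. For $\delta=1/\kappa$, condition (4.11) follows from $4\kappa^7/\sqrt k\le1$, which gives (4.4). ∎

**Remark 4.2.** For $m=1$ the gain is bounded below uniformly in the order. Use (4.1) for $k\le\kappa\log(2\kappa^6)$ and (4.3) for larger $k$. This gives
$$\hat\Xi-\xi\ge\frac{\alpha-\xi}{70\kappa^6\log^2(2\kappa^6)}.$$

**Remark 4.3.** For $0\le\xi<\Xi$, take $\alpha=(\Xi+\xi)/2$ in Lemma 2.3. Then (4.4) gives
$$\hat\Xi\ge\xi+\frac{(\Xi-\xi)^3}{32\|\mathcal S\|^2}.$$
The case $\xi=0$ is a quantitative robustness bound for the unshifted method of [1, 13]. Negative shifts are useful too: the right side of (4.4) is positive exactly when $\alpha^2+\xi(\beta-2\alpha)>0$.

## 5. Limits on choosing the spectral zeros

Theorem 4.1 holds for every selection, so one may hope that a good selection does better. In the worst case it does not. We show this by building systems for which all selections give almost the same, prescribed, interpolant.

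### 5.1. Prescribing the selections

Fix $\sigma\in(a,b)$ and put $w=1/(s+\sigma)$. On polynomials in $w$ without constant term, define $\partial w=0$ and $\partial w^j=w^{j-1}$ for $j\ge2$. For a real $1\times m$ polynomial $h$ of this kind and of degree $k$, let
$$\mathcal K(h)=\operatorname{span}\{h,\partial h,\dots,\partial^{k-1}h\}.$$
Stack these rows into a matrix $\Psi$. Then $(s+\sigma)\Psi=\mathsf N\Psi+W^{\mathsf T}$, where $\mathsf N$ is the upper nilpotent Jordan block and $W$ is constant. So $\mathcal K(h)$ is the space belonging to data with $R^{\mathsf T}=\sigma I-\mathsf N$.

**Lemma 5.1.** *Let $f$ be scalar, real and rational, with $f(\infty)=c$ and $\max_\Omega|f-c|<r$. Let $1-\ell_f$ be its factor from Lemma 2.4, put $F_\circ=\operatorname{diag}(f,cI_{m-1})$, and let $h$ be as above. There are functions $F_i$ satisfying (2.1), with $F_i\to F_\circ$ uniformly on $\Omega$, that have the following properties.*

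*(a) $F_i$ has real simple spectral zeros and degree greater than $k$. Its degree is $k+1$ if $\ell_f$ is a multiple of $w$.*

*(b) Fix $j\le k$ and select any $j$ spectral zeros of each $F_i$. The resulting $\hat L$ and $\hat N$ converge uniformly on $\Omega$ to those of $F_\circ$ for the space $\mathcal K(\partial^{k-j}h)$.*

*Proof.* The variable $w$ maps $\Omega$ onto a closed disk, symmetric about the real axis, on which $\ell_f/w$ is analytic. So $\ell_f$ is a uniform limit on $\Omega$ of real polynomials $p(w)$ without constant term. Choose such a $p$, of degree at most $n_0\ge1$, and a small $t>0$. Put
$$\tilde h=p\,e_1^{\mathsf T}+t\,w^{n_0}h,\qquad n=n_0+k .$$
Let $(R_1,W)$ be the data of $\mathcal K(\tilde h)$. Since $R_1$ is a single Jordan block, it has exactly one invariant subspace of dimension $j$. This subspace corresponds to $\mathcal K(\partial^{n-j}\tilde h)=\mathcal K(\partial^{k-j}h)$, which does not depend on $p$ or $t$.

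Perturb the diagonal of $R_1$ to obtain a matrix $R$ with distinct real eigenvalues. Let $\psi$ be the first row of $(sI+R^{\mathsf T})^{-1}W^{\mathsf T}$; it is close to $\tilde h$. Define
$$L=I-e_1\psi,\qquad\Phi=2c\,L^{-1}(L^{-1})^\sim,\qquad F(s)=cI+\frac1{2\pi\imath}\oint_\Gamma\frac{\Phi(z)}{s-z}\,dz .$$
By choosing $p$, then $t$, then $R$, we can make $L$ as close as we like to $\operatorname{diag}(1-\ell_f,I)$ on $\Omega$. Then $L$ is invertible on $\Omega$, the function $\Phi$ is close to $F_\circ+F_\circ^\sim$ on $\mathcal A$, and $F+F^\sim=\Phi$. The integral shows that $F$ is close to $F_\circ$ in the closed right half plane. The identity $F=\Phi-F^\sim$ shows the same on the rest of $\Omega$. In particular, $F$ satisfies (2.1).

Now interpolate $F$ with the data $(R,W)$. The rows of $I-L$ lie in $\mathcal K$, so Lemma 3.2 gives $\hat L=L$. Then $\hat\Phi=\Phi$, and hence $\hat F=F$. Thus (3.2) is a realization of $F$ of order $n$, in which $Hy=y_1e_1$ for all $y$.

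This realization is minimal. An uncontrollable mode would be a common eigenvalue of $\hat A$ and $R$, which is impossible. An unobservable eigenvector $x$ of $\hat A$ would give an eigenvector $y=\hat Xx$ of $R^{\mathsf T}$ with $y_1=0$. This is impossible because $R^{\mathsf T}$ is upper bidiagonal with nonzero superdiagonal.

By (3.4), the right half plane spectral zeros of $F$ are the eigenvalues of $R$, and the selections are the restrictions of $(R,W)$ to invariant subspaces of $R$. This proves (a); if $\ell_f$ is a multiple of $w$, take $p=\ell_f$ and $n_0=1$.

As $R\to R_1$, all $j$-dimensional invariant subspaces of $R$ tend to that of $R_1$, by compactness of the Grassmannian. We can therefore choose the sequence so that, in suitable bases, the selected data converge to fixed data for $\mathcal K(\partial^{k-j}h)$. By (3.5), $Y$ is the sum of the residues of $F(s)W(sI-R)^{-1}$ at the nodes, so it depends continuously on $F$ and the data. So do $\hat X$, $\hat L$ and $\hat N$, which proves (b). ∎

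### 5.2. One input

**Theorem 5.2.** *Let $\xi<\alpha$ and $0<\varepsilon<q$. For every sufficiently large $k$ there is a $Z\in\mathcal P_1(\alpha,\beta)$ of degree greater than $k$ such that **every** selection of $k$ spectral zeros of $Z_\xi$ gives*
$$\hat\Xi\le\xi+\frac{(\alpha-\xi)^2}{\beta-\xi}+\varepsilon$$
*and, if $\xi\ge0$,*
$$\sup_{\omega\in\mathbb R}|Z(\imath\omega)-\hat Z(\imath\omega)|\ge(q-\varepsilon)^k .$$

*Proof.* Choose $a<\sigma<\mu<b$ and a number $x$ with
$$\sigma^2/\mu<x<a,\qquad 2x<2a^2/b+\varepsilon,\qquad q_1:=\frac{\mu-\sigma}{\mu+\sigma}>q-\varepsilon .$$
For $\tau>\mu$ close to $\mu$, the function
$$f(s)=c+\frac{c(\mu^2-\tau^2)}{\tau(s+\tau)},\qquad\text{with}\quad\Phi(s)=2c\,\frac{\mu^2-s^2}{\tau^2-s^2},$$
satisfies the hypothesis of Lemma 5.1. Interpolate it with $\mathcal K(w^k)$, so that $\theta=\big(\frac{s-\sigma}{s+\sigma}\big)^k$. Below, $C$ denotes positive constants independent of $k$.

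By Step 3 above, $E=u\theta/(s+\tau)$ for a scalar $u$. By (4.6) and the maximum principle, $|\hat L|\le C\sqrt k$ in the right half plane and $|\hat L/\theta|\le C\sqrt k$ in the left half plane. Evaluating (4.12) at the zero $\mu$ of $\Phi$ gives
$$2c=-u\Big(\frac{(\hat L/\theta)(-\mu)}{\tau+\mu}+\frac{\hat L(\mu)\,q_1^{-k}}{\tau-\mu}\Big).$$
Hence $|u|\ge q_1^k/(C\sqrt k)$.

Let $\xi\ge0$. At $s_k=\xi/2+\imath\sqrt k$, the modulus $|\theta(s_k)|$ stays away from zero. So, for large $k$,
$$|f(s_k)-\hat f(s_k)|=\frac{|E(s_k)|}{|\hat L(s_k)|}\ge\frac{q_1^k}{Ck^{3/2}}>(q-\varepsilon)^k.\tag{5.1}$$

Next, $x>\sigma^2/\mu$ means that $q_1\frac{\sigma+x}{\sigma-x}>1$, so $|E(-x)|\to\infty$. By (4.8) and (4.9), $\hat L(x)\to L(x)\ne0$ and $E(x)\to0$. Evaluating (4.12) at $-x$ now shows that $|\hat L(-x)|\to\infty$. Thus, for large $k$,
$$|\hat L(x)\hat L(-x)|>c/x.\tag{5.2}$$

Fix such a $k$ and apply Lemma 5.1 with $h=w^k$. For large $i$, the strict inequalities (5.1) and (5.2) hold for $F_i$ and all of its finitely many selections. Define $Z$ by $Z_\xi=F_i$. Then (5.1) is the required error bound, at $\omega=\sqrt k$.

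By (3.6) and (5.2), $|\hat\Phi(x)|<2x$. A margin $\hat\Xi>\xi+2x$ would give $\hat F(\pm x)>x$, a contradiction. Since $2a^2/b=(\alpha-\xi)^2/(\beta-\xi)$, the proof is complete. ∎

Together with Theorem 4.1, this determines the worst case over $\mathcal P_1(\alpha,\beta)$, for the best and the worst selection alike. As $k\to\infty$, the margin tends to $\xi+(\alpha-\xi)^2/(\beta-\xi)$, and for $\xi\ge0$ the $k$-th root of the $H_\infty$ error tends to $q$. Both quantities increase with $\xi$, so a larger guaranteed radius costs convergence speed.

### 5.3. Several inputs

One would like Theorem 4.1(ii) to hold for tangential data, at least for a well chosen selection. This is false.

**Theorem 5.3.** *Let $m\ge2$ and $\xi<\alpha$.*

*(i) For every $n\ge2$ there is a $Z\in\mathcal P_m(\alpha,\beta)$ of degree $n$ such that every selection of fewer than $n$ spectral zeros of $Z_\xi$ gives*
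$$\|Z(0)-\hat Z(0)\|>\frac{(\beta-\alpha)^2}{8(\alpha+\beta)}.$$

*(ii) There is a constant $C=C(\alpha,\beta,\xi)$ with the following property. For every large $n$, some $Z\in\mathcal P_m(\alpha,\beta)$ of degree $n$ has $\hat\Xi\le\xi+C/n$ for every selection of $n-1$ spectral zeros.*

*Proof.* Take
$$f(s)=c-\frac{3r^2}{4(s+c)},\qquad\sigma=\sqrt{c^2-\tfrac34r^2}\in(a,b).$$
Then $1-\ell_f=(s+c)/(s+\sigma)$, so $\ell_f$ is a multiple of $w$. We apply Lemma 5.1 with $k=n-1$.

(i) Let $h=w^ke_2^{\mathsf T}$. The rows of $F_\circ-cI$ are orthogonal to $\mathcal K(h)$. By Lemma 3.2, the interpolant of $F_\circ$ is $cI$ at every order $j\le k$. Its error at $s=\xi/2$ equals
$$\frac{3r^2}{4(c+\xi/2)}=\frac{3(\beta-\alpha)^2}{16(\alpha+\beta)}.$$
Lemma 5.1 now gives the claim.

(ii) Put $\zeta=\frac{s-\sigma}{s+\sigma}=1-2\sigma w$ and $h=w(e_1^{\mathsf T}+\zeta^{k-1}e_2^{\mathsf T})$, with $k\ge2$. The space $\mathcal K(h)$ is spanned by $h$ and the rows $w\zeta^je_2^{\mathsf T}$ with $0\le j\le k-2$. These rows are $[\cdot,\cdot]$-orthogonal to $h$, and orthogonal to the rows of $F_\circ-cI$. Moreover
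$$[h,h]=\frac{f(\sigma)+c}\sigma,\qquad\langle f-c,w\rangle=f(\sigma)-c.$$
By Lemma 3.2, the interpolant of $F_\circ$ therefore has
$$\hat L=I-g\,e_1h,\qquad g=\sigma\,\frac{f(\sigma)-c}{f(\sigma)+c}<0 .$$
Taking the stable part of $\hat\Phi=2c\,\hat L^{-1}(\hat L^{-1})^\sim$, we find that the leading $2\times2$ block of $\hat F$ is
$$\begin{bmatrix}\hat f(s)&\dfrac{2cg\,\zeta^{k-1}}{s+\sigma-g}\\[2mm]0&c\end{bmatrix}.$$
Here $\hat f$ does not depend on $k$, and its only pole is $g-\sigma$.

At $s=-C_0/k$, with $k$ large, we have $|\zeta|^{k-1}\ge e^{C_0/\sigma}$, while the diagonal entries stay bounded. For a large enough constant $C_0$, the symmetric part of $\hat F(-C_0/k)$ thus has a negative eigenvalue. Since $\hat L$ is invertible at that point, the same holds for all selections of $F_i$ when $i$ is large. Hence $\hat\Xi\le\xi+2C_0/k$. ∎

So for tangential interpolation the value $\xi/2$ of [3] is asymptotically optimal, and the worst-case gain over it lies between constant multiples of $\hat n^{-2}$ and $\hat n^{-1}$.

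The systems in Theorems 5.2 and 5.3 can be taken arbitrarily close to a passive system of order one. The error of the method therefore cannot be bounded by a multiple of the best approximation error of the same order, even for $m=1$.

### 5.4. Shifts beyond the margin

It is observed in [3] that $\hat X$ may remain positive definite for $\xi>\Xi$. There is no such guarantee, even when almost all spectral zeros are still available.

**Proposition 5.4.** *Let $n\ge2$ and $0<\varepsilon<\xi$. There is a scalar $Z$ of degree $n$, with $\xi-\varepsilon<\Xi(Z)<\xi$, such that $Z_\xi$ is asymptotically stable, has $\Delta>0$, and has $n-1$ spectral zeros in the open right half plane, while every selection gives $\hat X\prec0$.*

*Proof.* For $0<\delta<1$, let $G$ be the stable function of degree $n$ with
$$G+G^\sim=-\frac{(1+s^2)(1-s^2)^{n-1}}{(\delta^2-s^2)^n}.$$
For any selection, $\mathcal K$ consists of functions $p(s)/(s+1)^{n-1}$ with $\deg p\le n-2$. The derivation of (3.7) uses only stability, so $\hat X$ represents the form
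$$\frac1{2\pi}\int\frac{(\omega^2-1)\,|p(\imath\omega)|^2}{(\delta^2+\omega^2)^n}\,d\omega .$$
Normalize $p$ in any norm. The part over $|\omega|>1$ is bounded uniformly in $\delta$ and $p$. The part over $|\omega|<1$ decreases to $-\infty$ as $\delta\to0$, uniformly in $p$ by compactness. Hence $\hat X\prec0$ for small $\delta$.

Define $Z$ by $Z_\xi(s)=tG(s/t)$ with $t>0$. This scaling preserves the sign of $\hat X$, and $\xi-2t\|G\|_\infty\le\Xi(Z)<\xi$. It remains to take $t$ small. ∎

## 6. Concluding remarks

We have sharpened the robustness theorem of [3] and supplied an a priori error bound. For one input, the worst-case limiting radius and convergence rate are now known exactly, and they do not depend on the selection rule. For several inputs, the same bounds hold when the selected zeros are interpolated in all directions, at $m$ times the order. No selection rule achieves them for the tangential method.

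Three points remain open. We have not determined the exact order of the worst-case gain in the tangential case. The powers of $\kappa$ in Theorem 4.1 are not optimized, and we do not know whether (4.4) needs any threshold on $k$. Finally, we have not treated the endpoint $\xi=\Xi$ when $\Delta$ is singular.
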